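\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\EE}{{\cal E}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Correspondence between the local field and the scattered field in
apertureless scanning near-field optical microscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the model of a metallic sphere above a metallic surface in the limit
of a narrow gap and weak absorption, keeping retardation, all multipole orders,
and multiple scattering. We treat the axially symmetric part of the field, which
contains the whole normal field below the tip. The scattering amplitude and the
local field both reduce to Fabry-P\'erot expressions in the tip-surface
distance. As a consequence they obey a general relation with no adjustable
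parameter: the slope of the amplitude with respect to distance is the square of
the complex field enhancement times an explicit factor. We also obtain the
distance at which the local field peaks, and show that the resonances have almost
disappeared from the far field at that distance.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Apertureless scanning near-field optical microscopy (SNOM) forms images from the
light scattered by a sharp probe held close to a
sample.~\cite{zenhausern,inouye} When both are metallic, the gap between them
supports plasmon modes with very large fields. These fields are used in
tip-enhanced Raman spectroscopy~\cite{stockle} and in nanoparticle-on-mirror
cavities.~\cite{baumberg} The quantity that matters in such experiments is the
field in the gap, whereas the quantity that is measured is the field far away.
Porto, Johansson, Apell, and L\'opez-R\'{\i}os~\cite{porto} computed both for a
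sphere above a plane, including retardation. They found that the local field and
the cross section peak at different distances, and concluded that the two
enhancements do not correspond in general.

Analytical work on this geometry has been mostly quasistatic. The gap modes have
long been known,~\cite{rendell,aravind} and their near-contact behavior at fixed
mode number is well understood.~\cite{klimov,schnitzer15,schnitzer20,yu}
Transformation optics describes the resonances of two wires as round trips of a
plasmon,~\cite{aubry} and it has also been applied to touching
spheres.~\cite{fernandez} Jiang {\it et al.}~\cite{jiang} gave the semiclassical
quantization rule for a tip, and numerical eigenmode expansions now cover
realistic probes.~\cite{allen} However, when the tip approaches at fixed
frequency, the number of the resonant mode grows without bound.
Schnitzer~\cite{schnitzer20} pointed out that this regime needs a separate
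treatment. Alexopoulos, Davies, and Millien~\cite{alexopoulos} recently
constructed quasistatic quasimodes for it and bounded from below the gap field
of energy-normalized packets of modes. They did not determine the response to an
incident wave. Finally, reciprocity expresses the signal of a moving tip as an
integral over the near field,~\cite{walford,johnson} but an integral does not
give the field at the apex unless the field profile is known.

In this article we determine the driven, fully retarded response in this
regime. Let $R$ be the tip radius, $d$ the gap, $k=\omega/c$, and $\epsilon_T$
and $\epsilon_S$ the dielectric functions of tip and sample. Let $\EE(\theta)$
be the complex field enhancement at the apex for the angle of incidence
$\theta$, and $F(\theta',\theta)$ the azimuthal average of the p-polarized
scattering amplitude. We prove that, to leading order for narrow gaps and weak
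absorption,
\be
\frac{\partial F(\theta',\theta)}{\partial d}\simeq
-k^2\sqrt{\frac{Rd^3}{8}}\;\frac{1-\epsilon_T^{-2}}{\Lambda}\;
\EE(\theta')\,\EE(\theta),
\qquad
\Lambda=\ln\frac{(\epsilon_T-1)(\epsilon_S-1)}{(\epsilon_T+1)(\epsilon_S+1)} .
\label{law}
\ee
No expansion in $kR$ is made. A general correspondence therefore does exist,
and it links the local field to the slope of the complex approach curve.

Section~\ref{sec:method} sets up the multipole equations and proves the four
estimates that we need. Section~\ref{sec:results} derives the two fields and
Eq.~(\ref{law}), and discusses the approach curves.
Section~\ref{sec:conclusions} contains a summary.

\section{Method}
\label{sec:method}

The sphere is centered at the origin, the sample fills $z<-(R+d)$, and the time
dependence is $e^{-i\omega t}$. We write $x=kR$ and
$\beta_{T,S}=(\epsilon_{T,S}-1)/(\epsilon_{T,S}+1)$, so that
$e^\Lambda=\beta_T\beta_S$, and we define
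\be
\cosh\eta=1+\frac dR,\qquad \nu=\frac{\Lambda}{2\eta}-\frac12,\qquad
\zeta=e^{2\pi i\nu},\qquad \gamma=\frac{\pi\,\im\Lambda}{2\eta}.
\label{params}
\ee
Note that $|\zeta|=e^{-2\gamma}$.

We study the following limit. The gap closes, $\eta\to0$, at fixed $x$. The
dielectric functions have nonnegative imaginary parts and tend to real values
below $-1$, so that $\Lambda\to\Lambda_0>0$. The loss parameter stays in a range
$0\le\gamma\le\gamma_{\max}$, where $\gamma_{\max}$ is arbitrary but fixed. This
covers lossless metals as well as strongly damped resonances. The symbol $o(1)$
refers to this limit, and $C$ denotes constants independent of $\eta$, of the
angles, and of the multipole orders.

We assume that no electric Mie coefficient of the limiting sphere vanishes. This
is automatic for $x<2.7$. Indeed, in Eq.~(\ref{mie}) below
$\Delta_l^j(\sqrt{\epsilon_T}\,x)$ is positive, while
$\epsilon_T\Delta_l^j(x)$ is negative in that range.

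A p-polarized plane wave of unit amplitude is incident at the angle $\theta$,
with zero phase at the point of the sample below the tip. We keep its azimuthal
component $m=0$, the only one that contributes to $E_z$ on the axis. The
enhancement $\EE(\theta)$ is $E_z$ just outside the lowest point of the sphere.
The scattered magnetic field in the direction $\theta'$ is
$H_\phi\simeq F(\theta',\theta)e^{ikr}/r$, with $r$ measured from the same point
of the sample.

\medskip
{\it Multipole equations.} We start from the standard
formulation.~\cite{bobbert,porto} Just outside the sphere,
\[
H_\phi=\sum_{l\ge1}[a_lj_l(kr)+b_lh_l(kr)]\,c_l\sin\vartheta\,P_l'(\cos\vartheta),
\qquad c_l^2=\frac{2l+1}{4\pi l(l+1)} .
\]
With $\Delta^j_l(x)=[xj_l(x)]'/j_l(x)$ and $\Delta^h_l(x)=[xh_l(x)]'/h_l(x)$,
the sphere response is
\be
\frac{b_l}{a_l}=-\frac{j_l(x)}{h_l(x)}\,
\frac{\epsilon_T\Delta_l^j(x)-\Delta_l^j(\sqrt{\epsilon_T}\,x)}
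{\epsilon_T\Delta_l^h(x)-\Delta_l^j(\sqrt{\epsilon_T}\,x)}
\equiv i\sigma_l^2\tau_l,\qquad
\sigma_l^2=\frac{(l+1)\,x^{2l+1}}{l\,(2l+1)!!\,(2l-1)!!}.
\label{mie}
\ee
The power series of the Bessel functions give $\tau_l=\beta_T+O(1/l)$. For a
lossless sphere, unitarity gives $\im\tau_l^{-1}=-\sigma_l^2$.

The waves arriving at the sphere are $a=a^0+Nb$, where, with $\mu=\cos\theta$,
\begin{align*}
a_l^0&=4\pi i^lc_l\sin\theta\left[P_l'(-\mu)e^{-ix\mu\cosh\eta}
+r_pP_l'(\mu)e^{ix\mu\cosh\eta}\right],\\
N_{ll'}&=4\pi i^{l-l'}c_lc_{l'}\int_0^\infty\frac{q^3\,dq}{k^3k_z}\,
P_l'(k_z/k)P_{l'}'(-k_z/k)\,r_p\,e^{2ik_z(R+d)} .
\end{align*}
In terms of $y=-ik_zR$, the Fresnel coefficient is
\[
r_p(y)=\frac{\epsilon_Sy-\sqrt{y^2+x^2(1-\epsilon_S)}}
{\epsilon_Sy+\sqrt{y^2+x^2(1-\epsilon_S)}},
\]
and $y=-ix\mu$ for the incident wave.

We now introduce real polynomials $g_l$ and scaled amplitudes $w_l$, $v_l$ by
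\[
\sqrt{4\pi}\,\sigma_lc_lP_l'(iy/x)=i^{l-1}x^{3/2}g_l(y),\qquad
a_l=-i\sqrt{4\pi x^3}\,\frac{(-1)^lw_l}{\sigma_l},\qquad
b_l=\sqrt{4\pi x^3}\,(-1)^l\sigma_lv_l .
\]
The equations become $v_l=\tau_lw_l$ and $w=f+Kv$, with
\begin{align}
f_l(\theta)&=\sin\theta\left[g_l(ix\mu)e^{-ix\mu\cosh\eta}
+r_p\,g_l(-ix\mu)e^{ix\mu\cosh\eta}\right],\label{f}\\
K_{ll'}&=\int dy\,(x^2+y^2)\,g_l(y)g_{l'}(y)\,r_p(y)\,e^{-2y\cosh\eta}.
\label{K}
\end{align}
The path runs from $-ix$ to $0$ and then to $+\infty$. It passes below the
surface-plasmon pole $y_p=x/\sqrt{-1-\epsilon_S}$.

Adding the direct and reflected outgoing waves gives $F$, and Amp\`ere's law at
$\vartheta=\pi$ gives $\EE$:
\be
F=k^2R^3f(\theta')\cdot v,\qquad \EE=-e\cdot w .
\label{obs}
\ee
The dot product involves no complex conjugation, and
\be
e_l=\sqrt{xl(l+1)(2l+1)}\,\left[j_l(x)/\sigma_l+i\sigma_l\tau_lh_l(x)\right]
=(1+\beta_T)(l+\tfrac12)+O(1).
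\label{el}
\ee

It is convenient to add a decoupled index $l=0$, with $\tau_0=1$ and
$f_0=e_0=K_{0l}=K_{l0}=0$. We then separate the static round trip,
\[
M_{ll'}=\binom{l+l'}{l}(2\cosh\eta)^{-l-l'-1},\qquad l,l'\ge0 .
\]
Multiplying $(\tau^{-1}-K)v=f$ by $\beta_T$, we obtain the exact equation
\be
(1-e^\Lambda M-W)\,v=\beta_Tf,\qquad
W=1-\beta_T\tau^{-1}+\beta_T(K-\beta_SM).
\label{master}
\ee
The symmetric matrix $W$ contains all the retardation. It is not small, but it
decreases with $l$. To measure this we use the spaces $\ell_s$ with norm
$\|v\|_s^2=\sum_l(1+l)^{2s}|v_l|^2$. A subscript $0$ on $M$ or $W$ denotes the
limit at contact with real dielectric functions.

\medskip
{\it (i) The remainder.} We first show that
\be
|K_{ll'}-\beta_SM_{ll'}|\le CM_{ll'}\left(\frac1{1+l}+\frac1{1+l'}\right).
\label{Kbound}
\ee
This is trivial if $l$ or $l'$ is zero. Otherwise, the series for $P_l$ gives
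\[
y\,g_l(y)=\sum_{0\le2j<l}\kappa_{lj}\frac{y^{l-2j}}{(l-2j)!},\qquad
\kappa_{lj}=\frac{l-2j}{l}\,\frac{x^{2j}}{2^jj!\prod_{i=1}^j(2l-2i+1)}
\le\frac{(x^2/2l)^j}{j!},
\]
with $\kappa_{l0}=1$. In particular, $f_l$ decays faster than any exponential.

Deform the path in Eq.~(\ref{K}) into a segment from $-ix$ to a fixed real
$y_1>|y_p|$, followed by the real axis. On the latter part,
$(1+x^2/y^2)r_p=\beta_S+O(y^{-2})$. The bounded part contributes at most
$C^{n+n'}/(n!\,n'!)$ to the following integral, so that for $n,n'\ge1$
\[
\int dy\,\Big(1+\frac{x^2}{y^2}\Big)r_p\frac{y^{n+n'}}{n!\,n'!}e^{-2y\cosh\eta}
=M_{nn'}\left[\beta_S+O\big((n+n')^{-2}\big)\right].
\]
Since $M_{l-2j,l'-2j'}\le(2\cosh\eta)^{2j+2j'}M_{ll'}$, summing over $j$ and
$j'$ proves Eq.~(\ref{Kbound}).

Next, $M_{ll'}\le(M_0)_{ll'}$. Row $l$ of $M_0$ is a negative binomial
distribution of mean $l+1$ with exponentially small tails. Hence
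$\sum_{l'}M_{ll'}(1+l')^s\le C(1+l)^s$ for each real $s$. By the Schur test, $M$
is uniformly bounded on $\ell_s$, and $W$ is uniformly bounded from $\ell_s$ to
$\ell_{s+1}$. The entries converge in the limit, so $M\to M_0$ strongly. As a map
from $\ell_{-1/3}$ to $\ell_{1/3}$, the rows and columns of $W$ beyond order $n$
have norm $O(n^{-1/3})$. Between these spaces, therefore, $W\to W_0$ in norm and
$W_0$ is compact.

\medskip
{\it (ii) The static resolvent.} Let $D=(1-e^\Lambda M)^{-1}$ and
$u_l=e^{-\Lambda_0/2}L_l(\Lambda_0)$, where $L_l$ is the Laguerre polynomial. In
steps (ii) and (iii), $\nu$ is a free complex variable. It has bounded imaginary
part, stays at a distance at least $\delta>0$ from the integers, and satisfies
$\Lambda=(2\nu+1)\eta\to\Lambda_0$. We claim that, in the operator norm from
$\ell_{1/3}$ to $\ell_{-1/3}$,
\be
D=D_++\frac{2\pi i\,\zeta}{1-\zeta}\,uu^T+o(1),
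\label{D}
\ee
where $D_+$ is a fixed symmetric matrix with $\im D_+=\pi uu^T$. We also claim
that
\be
\|D\|_{0\to0}\le C\eta^{-1},\qquad \|D\|_{1/3\to0}\le C\eta^{-1/2}.
\label{Dnorms}
\ee

Put $p=e^{-\eta}$, and let $\psi_n$ be the orthonormal Meixner basis, defined by
\be
\sum_l\psi_n(l)s^l=\sqrt{1-p^2}\,\frac{(p-s)^n}{(1-ps)^{n+1}} .
\label{gen}
\ee
On generating functions, $M$ sends $\Psi(s)$ to $t\Psi(t)$ with
$t=1/(2\cosh\eta-s)$. Substitution gives $M\psi_n=p^{2n+1}\psi_n$. Similarly,
the Jacobi matrix
\[
(Jy)_l=(2l+1)\cosh\eta\;y_l-(l+1)y_{l+1}-l\,y_{l-1}
\]
satisfies $J\psi_n=(2n+1)\sinh\eta\,\psi_n$. At $\eta=0$ it is the discrete
Laguerre operator, whose spectral and scattering theory is developed in
Refs.~\onlinecite{kostenko,yafaev}. With $\Omega=(2\nu+1)\sinh\eta$ we thus have
\be
D=\frac{\sinh\eta}{\eta}(J-\Omega)^{-1}+B(M),\qquad
B(t)=\frac1{1-e^\Lambda t}+\frac1{\Lambda+\ln t}.
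\label{split}
\ee
The function $B$ is continuous on $[0,1]$ and real for real $\Lambda$. Therefore
$B(M)$ and its adjoint converge strongly to a real symmetric operator. The
convergence is in norm from $\ell_{1/3}$ to $\ell_{-1/3}$, because the embeddings
are compact.

Let $\varphi$ solve $J\varphi=\Omega\varphi$ with $\varphi_0=1$, and let $\chi$
be the zeroth column of $(J-\Omega)^{-1}$. Then
$(J-\Omega)^{-1}_{ll'}=\varphi_l\chi_{l'}$ for $l\le l'$. The expansion in the
$\psi_n$ gives $\|(J-\Omega)^{-1}\|_{0\to0}\le C/\eta$ and
$\|\chi\|_0^2\le C/\eta$. With $t_n=(2n+1)\eta$ it also gives
\be
\chi_0=\sum_{n\ge0}\frac{2\eta\,e^{-t_n}}{t_n-\Lambda}
={\rm P}\!\int_0^\infty\frac{e^{-t}\,dt}{t-\Lambda_0}
-\pi e^{-\Lambda_0}\cot\pi\nu+o(1).
\label{weyl}
\ee
To see this, subtract $e^{-\Lambda}$ from $e^{-t_n}$ in the terms with
$n\le2\re\nu$. What is left is a Riemann sum of a piecewise continuous function,
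and the subtracted terms give the partial fractions of the cotangent.

The recurrence shows that $\varphi_l\to L_l(\Lambda_0)$, and that
$\chi_l-\chi_0\varphi_l$ has a real limit independent of $\zeta$. Since
$-\cot\pi\nu=i+2i\zeta/(1-\zeta)$, Eq.~(\ref{D}) holds entry by entry.

To obtain convergence in norm we need the bound
\be
|\varphi_l|+|\chi_l|\le C(1+l)^{-1/4},\qquad l\le L\equiv\Lambda_0/2\eta^2 .
\label{LG}
\ee
It follows from a discrete Liouville-Green argument.~\cite{geronimo} If $y$ is
either solution, then $Y_l=(l+\frac12)^{1/2}y_l$ obeys
\[
Y_{l+1}+Y_{l-1}-2\cos\alpha_l\,Y_l=O(l^{-2}+\eta/l)\,(|Y_l|+|Y_{l-1}|),\qquad
2\cos\alpha_l=2\cosh\eta-\frac{\re\Omega}{l+\frac12}.
\]
Between a fixed $l_0$ and $L$, the angle $\alpha_l$ is real and comparable to
$l^{-1/2}$. Its first and second differences are $O(l^{-3/2})$ and
$O(l^{-5/2})$. Define $Y_l^\pm=(\sin\alpha_l)^{-1/2}e^{\pm iS_l}$ with
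$S_{l+1}-S_l=(\alpha_l+\alpha_{l+1})/2$. In $Y^\pm_{l+1}+Y^\pm_{l-1}$ the terms
linear in the first difference cancel, leaving
$[2\cos\alpha_l+O(l^{-2})]Y_l^\pm$. The Casoratian of $Y^\pm$ has modulus close
to 2, so the $2\times2$ fundamental matrix and its inverse are both $O(l^{1/4})$.

Now write $(Y_l,Y_{l-1})$ in this basis. In one step the coefficient vector is
multiplied by $1+O(l^{-3/2}+\eta l^{-1/2})$. The product of these factors is
bounded because $\eta\sqrt L\le C$. Hence $|Y_l|\le Cl^{1/4}$, which is
Eq.~(\ref{LG}).

We then split $(J-\Omega)^{-1}$ at $L$ and include the weights $(1+l)^{-1/3}$ on
both sides. The block $l,l'\le L$ is dominated by $C[(1+l)(1+l')]^{-7/12}$, so it
converges in Hilbert-Schmidt norm. The off-diagonal blocks have rank one and norm
at most $CL^{-1/3}\|\chi\|_0=O(\eta^{1/6})$. The last block has norm at most
$CL^{-2/3}/\eta=O(\eta^{1/3})$. This proves Eq.~(\ref{D}).

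The first bound in Eq.~(\ref{Dnorms}) is now immediate. For $\im\nu=1$, the
second follows from the weighted bound just proved and the identity
\[
\|(J-\Omega)^{-1}y\|_0^2=\im[\bar y\cdot(J-\Omega)^{-1}y]/\im\Omega .
\]
It extends to the other values of $\nu$ because $|n-\re\nu-i|\le C|n-\nu|$ for
all integers $n$.

\medskip
{\it (iii) The field at the apex.} Let $X_l=\sum_{l'}M_{ll'}(l'+\frac12)$. With
$t=1/(2\cosh\eta-1)$ we have $X_l=(l+1)t^{l+2}+t^{l+1}/2$, so that
$X_l\le C(1+l)$ and $\|X\|_0\le C\eta^{-3}$. We claim that, in $\ell_{-2/3}$,
\be
\eta^3DX=2\pi i\Lambda_0e^{-\Lambda_0}\frac{e^{i\pi\nu}}{1-\zeta}\,u+o(1).
\label{DX}
\ee

Equation~(\ref{gen}) and its derivative at $s=1$ give
\[
\psi_n(0)\,(\psi_n\cdot X)=(-1)^np^{3n+1}(n+\tfrac12)\frac{(1+p)^2}{1-p}.
\]
Therefore
\[
\chi\cdot X=\frac{2+O(\eta)}{\eta^2}\sum_{n\ge0}(-1)^n
\frac{t_ne^{-3t_n/2}}{t_n-\Lambda}.
\]
Replacing the numerator by $\Lambda e^{-3\Lambda/2}$ changes the sum by $O(1)$,
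because the difference is an alternating sum of a function of bounded variation.
Since $\sum_{n\ge0}(-1)^n/(n-\nu)=-\pi/\sin\pi\nu+O(\eta)$, we find
\[
\chi\cdot X=2\pi i\Lambda e^{-3\Lambda/2}\eta^{-3}\frac{e^{i\pi\nu}}{1-\zeta}
+O(\eta^{-2}).
\]

For $l\le L$ we use
\[
[(J-\Omega)^{-1}X]_l=\varphi_l\,(\chi\cdot X)
+\sum_{l'\le l}(\chi_l\varphi_{l'}-\varphi_l\chi_{l'})X_{l'} .
\]
The first term gives Eq.~(\ref{DX}). By Eq.~(\ref{LG}) the sum is $O(l^{3/2})$,
and its norm in $\ell_{-2/3}$ is $O(L^{4/3})=O(\eta^{-8/3})$. The components
$l>L$ have norm at most $CL^{-2/3}\eta^{-1}\|X\|_0=O(\eta^{-8/3})$. Finally,
$\eta^3X$ tends weakly to zero in $\ell_0$. So does $\eta^3B(M)X$, which
therefore tends to zero in $\ell_{-2/3}$. This proves the claim.

\medskip
{\it (iv) The problem at contact.} Here $\eta=0$ and the dielectric functions are
real. We show that $1-D_+W_0$ is invertible on $\ell_{-1/3}$. This allows us to
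define
\be
U=(1-D_+W_0)^{-1}u,\qquad \rho=1+2\pi i\,u\cdot W_0U,\qquad
A(\theta)=U\cdot f(\theta).
\label{defs}
\ee
We also show that $|\rho|<1$ and that $A$ vanishes at most at isolated angles.

For $v$ in $\ell_{-1/3}$, the function $V(y)=\sum_{l\ge1}v_lg_l(y)$ is entire.
The orthogonality of the $P_l'$ gives
\[
\sum_{l\ge1}\sigma_l^2|v_l|^2=\frac{x^3}{2}\int_{-1}^1(1-\mu^2)|V(ix\mu)|^2d\mu .
\]
The imaginary part of $K$ comes from the pole and from the segment $y=-ix\mu$, on
which $|r_p|=1$. That segment supplies the cross term which completes the square,
and so
\be
\im(\bar v\cdot W_0v)=\frac{\beta_Tx^3}{2}\int_0^{\pi/2}|f(\theta)\cdot v|^2
\sin\theta\,d\theta+\beta_T\pi(x^2+y_p^2)e^{-2y_p}|V(y_p)|^2\,{\rm Res}_{y_p}r_p .
\label{flux}
\ee
The residue is positive. The two terms are the powers carried away by light and
by surface plasmons.

Moreover, if $f(\theta)\cdot v=0$ for all $\theta$, then $v_l=0$ for all
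$l\ge1$. Otherwise $r_p(y)=-e^{2y}V(-y)/V(y)$ would be meromorphic in the whole
plane, whereas $r_p$ has branch points.

Passing to the limit in $(1-e^\Lambda M)D=1$ for two values of $\zeta$ gives
$(1-e^{\Lambda_0}M_0)D_+=1$ and $(1-e^{\Lambda_0}M_0)u=0$. Suppose now that
$v=D_+W_0v$. Then $v$ solves the homogeneous form of Eq.~(\ref{master}), and so
$v_0=0$. From $\im D_+=\pi uu^T$ we get
\[
\im(\bar v\cdot W_0v)=-\pi|u\cdot W_0v|^2\le0 .
\]
Equation~(\ref{flux}) then forces $v=0$, and invertibility follows from the
Fredholm alternative.

The vector $U$ is nonzero and solves the same homogeneous equation, so $U_0=0$.
The analytic function $A(\theta)$ is therefore not identically zero. Inserting
$U=u+D_+W_0U$ in $\bar U\cdot W_0U$ gives
\[
1-|\rho|^2=4\pi\,\im(\bar U\cdot W_0U)>0 .
\]

\section{Results and discussion}
\label{sec:results}

We now solve Eq.~(\ref{master}). Let $G=(1-e^\Lambda M-W)^{-1}$, so that
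$v=\beta_TGf$, and let $G_+=(1-D_+W_0)^{-1}D_+$, which is symmetric. We assume
at first that $\nu$ stays at a distance $\delta$ from the integers.

The equation reads $v=D(\beta_Tf+Wv)$. By (i) and (ii), $1-DW$ differs by $o(1)$
from a rank-one perturbation of $1-D_+W_0$. The determinant of that perturbation
is
\be
1-\frac{2\pi i\,\zeta}{1-\zeta}\,u\cdot W_0U=\frac{1-\rho\zeta}{1-\zeta}.
\label{det}
\ee
It is bounded away from zero, since $|\rho|<1$ and $|\zeta|\le1$. Solving the
rank-one problem with the help of $U=u+G_+W_0u$, we obtain
\be
G=G_++\frac{2\pi i\,\zeta}{1-\rho\zeta}\,UU^T+o(1),\qquad
u\cdot(\beta_Tf+Wv)=\beta_TA(\theta)\frac{1-\zeta}{1-\rho\zeta}+o(1).
\label{G}
\ee
The first relation holds in norm from $\ell_{1/3}$ to $\ell_{-1/3}$.

The vector $\beta_Tf+Wv$ is bounded in $\ell_{2/3}$. Hence Eq.~(\ref{DX}) can be
used in $X\cdot v=(DX)\cdot(\beta_Tf+Wv)$, with the result
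\be
\eta^3X\cdot v=2\pi i\beta_T\Lambda_0e^{-\Lambda_0}A(\theta)
\frac{e^{i\pi\nu}}{1-\rho\zeta}+o(1).
\label{Xv}
\ee
In addition, the identity $G=D+DW(1-DW)^{-1}D$, Eq.~(\ref{Dnorms}), and the
symmetry of $D$ give
\be
\|G\|_{0\to0}\le C\eta^{-1},\qquad \|G\|_{1/3\to0}\le C\eta^{-1/2}.
\label{Gnorms}
\ee

The integers are poles of $D$ but not of $G$, and we can remove the restriction
on $\nu$ as follows. Freeze $W$ and let $\nu$ vary in a disk $|\nu-n|\le\delta$,
with $\delta$ so small that $|\rho\zeta|<1$ in it. The above estimates hold on
the boundary.

We use the operator Rouch\'e theorem.~\cite{gohberg} It concerns meromorphic
Fredholm operator functions with finite-rank principal parts that are invertible
on the boundary. It states that their number of zeros minus poles is additive
under products, and is unchanged by perturbations of the same kind that are
small enough on the boundary. By Eq.~(\ref{det}), this number is $-1$ for
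$1-DW$. It is $+1$ for $1-e^\Lambda M$. Their product $1-e^\Lambda M-W$ is
analytic, and so it has no zeros in the disk. The maximum principle then extends
the formula for $G$, Eq.~(\ref{Xv}), and Eq.~(\ref{Gnorms}) to the interior.

It remains to evaluate $\EE=-e\cdot f-(Ke)\cdot v$. The first term is bounded.
By Eqs.~(\ref{el}) and (\ref{Kbound}),
\[
|(Ke)_l-(1+\beta_T)\beta_SX_l|\le C(2\cosh\eta-1)^{-l}.
\]
This error contributes at most $C\eta^{-1}\|v\|_0=O(\eta^{-3/2})$. We have thus
proved that, throughout $0\le\gamma\le\gamma_{\max}$,
\begin{align}
F(\theta',\theta)&=F_0(\theta',\theta)+2\pi i\,k^2R^3\beta_T\,A(\theta')A(\theta)\,
\frac{e^{2\pi i\nu}}{1-\rho\,e^{2\pi i\nu}}+o(1),\label{far}\\
\EE(\theta)&=-2\pi i\,(1+\beta_T)\,\Lambda\left(\frac{R}{2d}\right)^{3/2}
\left[A(\theta)\,\frac{e^{i\pi\nu}}{1-\rho\,e^{2\pi i\nu}}+o(1)\right].
\label{near}
\end{align}
Here $F_0=k^2R^3\beta_Tf(\theta')\cdot G_+f(\theta)$ is evaluated at contact.
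Retardation enters only through $F_0$, $A$, and $\rho$, none of which depends on
$d$.

These expressions have a simple meaning. At a distance $s$ from the axis, the gap
plasmon has the local wave number $q(s)=\Lambda/(2d+s^2/R)$. The phase it
accumulates on its way to the axis is $\pi\Lambda/2\eta$ to leading
order.~\cite{jiang} Light launches this wave with amplitude $A$, and the mouth of
the gap reflects it with coefficient $\rho$. The field at the apex is set up
after a single pass, while the far field is affected only after a round trip.

The resonances occur where $\rho\zeta$ is real and positive, that is, at
\be
\sqrt{\frac{R}{2d_n}}\simeq\frac{2n+1-(\arg\rho)/\pi}{\re\Lambda}.
\label{shift}
\ee
Retardation displaces the series without changing its spacing. The structure is
that of quantum defect theory,~\cite{seaton} and a related periodicity is known
for eigenvalues in blunted cusps.~\cite{nazarov}

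To obtain Eq.~(\ref{law}) we must justify differentiating Eq.~(\ref{far}). Let
$\xi=\cosh\eta$. Each derivative with respect to $\xi$ brings a factor $-2y$ into
Eq.~(\ref{K}). As in step (i), for $j=1,2$,
\[
|\partial_\xi^jK_{ll'}|\le C(1+l+l')^jM_{ll'}\le C\eta^{-2j}(M_0)_{ll'},
\]
and so $\|\partial_\xi^jK\|_{0\to0}\le C\eta^{-2j}$. The derivatives of $f$ are
bounded in $\ell_{1/3}$.

We differentiate $F=k^2R^3f(\theta')\cdot(\tau^{-1}-K)^{-1}f(\theta)$ twice. The
largest bound comes from the term with two factors $\partial_\xi K$, and
Eq.~(\ref{Gnorms}) gives
\[
|\partial_\xi^2F|\le C\,\eta^{-1/2}\,\eta^{-2}\,\eta^{-1}\,\eta^{-2}\,\eta^{-1/2}
=C\eta^{-6}.
\]
For small fixed $h>0$, Taylor's formula then yields
\[
\eta^3\partial_\xi F=\frac{F(\xi+h\eta^3)-F(\xi)}{h}+O(h).
\]
The explicit part of Eq.~(\ref{far}) obeys the same relation and differs from
$F$ by $o(1)$ at both points. Letting first $\eta\to0$ and then $h\to0$, we find
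\[
\frac{\partial F}{\partial d}=\frac{2\pi^2k^2R^2\beta_T\Lambda}{\eta^3}
\left[A(\theta')A(\theta)\frac{\zeta}{(1-\rho\zeta)^2}+o(1)\right].
\]

The same combination of $A$, $\rho$, and $\zeta$ appears in the product of two
factors (\ref{near}), so all three can be eliminated. Using
$4\beta_T/(1+\beta_T)^2=1-\epsilon_T^{-2}$, we arrive at
\be
\frac{\partial F(\theta',\theta)}{\partial d}
=-k^2\sqrt{\frac{Rd^3}{8}}\;\frac{1-\epsilon_T^{-2}}{\Lambda}\;
\EE(\theta')\EE(\theta)+o(\eta^{-3}).
\label{lawproved}
\ee
This is Eq.~(\ref{law}). The relative error tends to zero at all angles except
the isolated zeros of $A$.

For $\theta'=\theta$, Eq.~(\ref{lawproved}) gives the modulus of the local field,
and its phase up to $\pi$, from far-field data, the geometry, and the dielectric
functions. The derivative is what an interferometric measurement records at the
first harmonic of a tip modulation that is small compared with the spacing of the
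$d_n$. The component $m=0$ can be selected with radially polarized light.

Equation~(\ref{lawproved}) also explains the lack of correspondence found in
Ref.~\onlinecite{porto}. As $d$ decreases, $F$ moves around a circle in the
complex plane, or along a spiral toward $F_0$ if there is absorption. The local
intensity measures the speed of this motion. The cross section measures the
distance from the origin, which depends on interference with $F_0$. The maxima of
the two need not coincide.

The constant in Eq.~(\ref{lawproved}) can be checked by an independent heuristic
argument. Perturbation theory for a moving boundary~\cite{johnson} gives
\[
\frac{\partial F}{\partial d}\simeq-\frac{k^2}{4\pi}\int
\left[(\epsilon_T-1)E_\|E_\|'+(1-\epsilon_T^{-1})E_\perp E_\perp'\right]dS
\]
over the underside of the tip, where the primed fields belong to $\theta'$. For a
local gap plasmon the bracket averages to
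$(1-\epsilon_T^{-2})E_\perp E'_\perp$. Take $E_\perp=\EE J_0(q(0)s)$ near the
axis and impose flux conservation farther out. Then
$\int E_\perp E_\perp'dS\simeq\pi d\sqrt{2Rd}\,\EE\EE'/\Lambda$, which reproduces
Eq.~(\ref{law}). This suggests that the law holds for any smooth tip with apex
radius $R$, although we have proved it only for the sphere.

We turn to the distance at which the local field peaks. Let $\im\Lambda$ be small
and positive, let $A(\theta)\ne0$, and consider the narrow gaps with
$\gamma\le\gamma_{\max}$, where $\gamma_{\max}>3$. The phase of $\zeta$ runs
through a full period while $\gamma$ changes by only $O(\im\Lambda)$. By
Eq.~(\ref{near}), the maxima of $|\EE|$ therefore follow the envelope
\[
\frac{16(1+\beta_T)\Lambda_0|A|}{\pi^2(\im\Lambda)^3}\;
\frac{\gamma^3e^{-\gamma}}{1-|\rho|e^{-2\gamma}} .
\]
Its maximum satisfies $\gamma=3\tanh(\gamma-\frac12\ln|\rho|)$. By concavity this
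equation has a single positive root, which lies between 2.98 and 3 for every
$|\rho|<1$. In the limit of weak absorption, and to within about one percent, the
optimal distance and the maximum field are thus
\be
d_*\simeq\frac{\pi^2}{72}\,R\,(\im\Lambda)^2,\qquad
|\EE|_{\max}\simeq2.18\,\frac{(1+\beta_T)\Lambda_0|A(\theta)|}{(\im\Lambda)^3}.
\label{opt}
\ee
To this accuracy $d_*$ is independent of retardation and of the angle. At $d_*$,
the resonant term in Eq.~(\ref{far}) is damped by
$|\zeta|\simeq e^{-6}\simeq1/400$. The local field is therefore strongest where
the approach curve has become almost featureless.

For gold at 2.4~eV,~\cite{palik} $\epsilon\simeq-4.1+2.6i$ and
$\im\Lambda\simeq0.45$. Equation~(\ref{opt}) gives $d_*\simeq1.1$~nm for
$R=40$~nm and $2.2$~nm for $R=80$~nm. The calculations of
Ref.~\onlinecite{porto} place the maximum between 1 and 3~nm for these radii. The
absorption is not weak in this example, so the agreement is only indicative.

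More generally, our results are limit statements, and we have not determined how
fast the errors vanish. They refer to the component $m=0$ and to local dielectric
functions, so the gap must remain wide enough for nonlocality and tunneling to be
negligible.

\section{Conclusions}
\label{sec:conclusions}

We have obtained the axially symmetric response of a metallic sphere close to a
metallic surface from the full Maxwell equations, for narrow gaps and weak
absorption. The scattering amplitude and the field at the apex are given by
Eqs.~(\ref{far}) and (\ref{near}). They share the same resonant denominator and
the same coupling to light. Eliminating these leaves a relation without free
parameters between the square of the local field and the derivative of the
amplitude with respect to distance.

The same formulas give the series of resonance distances and the gap that
maximizes the local field. For tip-enhanced spectroscopy, they imply that the
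cross section is a poor guide to the enhancement. The slope of the complex
approach curve determines it quantitatively.

\end{document}
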